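\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\but{\setminus}
\def\eps{\varepsilon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\varnabla{\boldsymbol{\nabla}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title[Conway polynomial and Cochran's invariants]{Two-variable Conway polynomial and Cochran's derived invariants for arbitrary linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

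\begin{abstract}
The coefficients $\alpha_{1,2n-1}$ of Melikhov's reduced two-variable Conway polynomial are known to be expressible through iterated intersections of Seifert surfaces when the linking number is $0$ or $1$. We prove a single formula valid for every linking number. It comes from a factorization which expresses all the coefficients, for links with any number of components, in the same geometric terms.

Given a knot $K$ and an integer $\ell$, we then determine exactly which sequences $(\alpha_{1,2n-1})$ occur for links with second component $K$ and linking number $\ell$. As an application, the Torres conditions do not characterize the Alexander polynomials of links of linking number $\pm2$, the case left out by the examples of Hillman and Platt.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two-variable Conway polynomial}
All links are smooth, oriented and ordered, and lie in $S^3$. For a link $L=(K_1,\dots,K_m)$, $m\ge2$, let $\Omega_L(x_1,\dots,x_m)$ be its Conway potential function, and put
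\[u_i=x_i-x_i^{-1},\qquad \bar\Omega_L=\frac{\Omega_L}{\nabla_{K_1}(u_1)\cdots\nabla_{K_m}(u_m)},\]
where $\nabla_K$ is the Conway polynomial. When $m=2$ we write $x,y,u,v$ for $x_1,x_2,u_1,u_2$, and set $w=xy^{-1}+x^{-1}y$, $t=y^2$ and $\ell=\lk(K_1,K_2)$.

Melikhov \cite[\S2]{M1} showed that for $m=2$ there are unique $R_0,R_1\in\Z[u,v]$ with
\begin{equation}\label{decomp}
\Omega_L=R_0(u,v)+\tfrac w2R_1(u,v).
\end{equation}
If $\ell$ is odd, then $R_0$ is even and $R_1$ is odd in each variable; if $\ell$ is even, it is the other way round. His two-variable Conway polynomial is $\varnabla_L=R_0+R_1$. We are concerned with its reduced version and with the part of it that is linear in $u$:
\[\bar\varnabla_L=\frac{\varnabla_L(u,v)}{\nabla_{K_1}(u)\nabla_{K_2}(v)}=\sum_{i,j\ge0}\alpha_{ij}u^iv^j,\qquad
\alpha_L(v)=\sum_{n\ge1}\alpha_{1,2n-1}v^{2n-1}.\]

For $\ell=0$ the $\alpha_{1,2n-1}$ are, up to sign, Cochran's derived invariants \cite{Co}, \cite{Jin}, \cite[\S9]{M1}. The main theorem of \cite{M1} computes them for $\ell=1$, and is applied in \cite{M2} to isotopy of wild knots. The answer involves the following numbers, which go back to Gilmer--Livingston and Tsukamoto--Yasuhara (see \cite{TY}, \cite[\S6]{M1}).

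Let $\Sigma$ be a Seifert surface of a knot and $P$ a $1$-cycle in $S^3\but\Sigma$. The \emph{derivative} $d_\Sigma P\in H_1(\Sigma)$ is defined by $d_\Sigma P\cdot X=\lk(P,X)$ for all $X\in H_1(\Sigma)$. Geometrically it is the intersection of $\Sigma$ with a $2$-chain that is bounded by $P$ and misses $\partial\Sigma$. Denoting pushoffs from $\Sigma$ by superscripts $\pm$, put $P^{(0)+}=P$ and $P^{(k)}=d_\Sigma(P^{(k-1)+})$. The \emph{generalized Cochran invariants} are
\[\beta_\Sigma^{k,l}(P,Q)=\lk(P^{(k)+},Q^{(l)})\quad(k\ge0,\ l\ge1),\qquad \beta_\Sigma^{k,0}(P,Q)=\lk(P^{(k)},Q)\quad(k\ge1).\]

The related formulas that we know of either restrict the linking numbers or concern only coefficients of low degree. The slope of Degtyarev--Florens--Lecuona, which is generically a value of the first derivative of $\Omega_L$, is computed from Seifert forms in \cite{DFL} under a vanishing assumption on linking numbers. A similar assumption is made by Davis and Park \cite{DP} for three components. Low degree coefficients for arbitrary linking numbers are studied in \cite{M3}.

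\subsection{Arbitrary linking number}\label{intro-adapted}
We use C-complexes, that is, systems of Seifert surfaces $F_i$ for the $K_i$ which meet only in clasps (see \S\ref{cpf}). A \emph{splitting} of a C-complex is a decomposition $F_i=D_i\cup\Sigma_i$ for each $i$, where $D_i$ is a disk, $\Sigma_i$ is a surface with connected boundary which misses the clasps, and $D_i\cap\Sigma_i$ is an arc.%
\footnote{Splittings exist: take for $D_i$ a regular neighborhood in $F_i$ of the union of the clasps lying in $F_i$ with an arc of $K_i$ containing their endpoints on $K_i$.}
Thus the $\Sigma_i$ are pairwise disjoint. Let $g_i$ be the genus of $\Sigma_i$.

Let $L=(K_1,K_2)$, and let $B$ be a ball meeting $L$ in a trivial tangle with one arc from each component. Identify $B$ with $D^2\times I$ so that $L\cap B$ is the two-strand braid with $\ell-1$ full twists, both strands going up. Let $L_k$ be obtained by putting $k-1$ full twists there instead. Then $\lk(L_k)=k$, $L_\ell=L$, and the knot types of the components do not depend on $k$. Inside $B$ the strands of $L_1$ bound two disjoint flat half-disks. Those of $L_0$ bound two standard half-disks, with the same trace on $\partial B$, that meet in a negative clasp.

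An \emph{adapted system} for $L$ consists of such a ball $B$ and a split C-complex for $L_0$ which meets $B$ in these clasped half-disks, has exactly one further clasp, and has $\Sigma_1,\Sigma_2$ disjoint from $B$. Every two-component link has one (Lemma \ref{adapted}). Let $A_1,\dots,A_{2g_1}$ be a symplectic basis of $H_1(\Sigma_1)$, so that $A_{2j-1}\cdot A_{2j}=1$. Let $C$ be a simple loop in $D_1\cup D_2$ that misses the $\Sigma_i$ and runs once along each clasp, and let $C^{++}$ be its positive pushoff from both disks. Put
\[\sigma_n=\sum_{j=1}^{g_1}\beta_{\Sigma_2}^{n-1,n}(A_{2j},A_{2j-1}),\qquad
\gamma_1=\lk(C^{++},C),\qquad \gamma_{n+1}=\beta_{\Sigma_2}^{n,n}(C,C)\qquad(n\ge1).\]

Let $[k]=[k]_y=(y^k-y^{-k})/(y-y^{-1})$. Then $[k]\in\Z[v^2]$ for odd $k$, $[k]\in[2]\,\Z[v^2]$ for even $k$, and $[2]^2=v^2+4$. Define polynomials in $v$ by
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
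 & p_\ell & q_\ell & e_\ell\\ \hline
\ell\text{ odd} & 2\,[\ell] & 2\,[\ell-1]/[2] & \frac{d}{dv}[\ell]\\
\ell\text{ even} & [2]\,[\ell] & [\ell-1] & vr+\frac12(v^2+4)\frac{dr}{dv},\ \text{ where }r=[\ell]/[2].
\end{array}\]
The following is our main result.

\begin{mainthm}\label{A}
For a two-component link $L$ of any linking number $\ell$ and any adapted system for $L$,
\[\alpha_L(v)=e_\ell(v)+\sum_{n\ge1}(-1)^n\big(p_\ell(v)\,\sigma_n+q_\ell(v)\,\gamma_n\big)v^{2n-1}.\]
\end{mainthm}

For $\ell=0$ this reads $\alpha_{1,2n-1}=(-1)^{n+1}\gamma_n$, and the $\gamma_n$ are Cochran's invariants. For $\ell=1$ it reads $\alpha_{1,2n-1}=2(-1)^n\sigma_n$, which is the main theorem of \cite{M1} with its normalization corrected (see Remark \ref{normalization}). For all other $\ell$ both families contribute. For instance, when $\ell=2$ we get, with $\sigma_0=0$,
\[\alpha_{1,2n-1}=\delta_{n1}+(-1)^n(4\sigma_n-\sigma_{n-1}+\gamma_n).\]

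\subsection{All coefficients}\label{intro-all}
To reach the other coefficients we differentiate along different surfaces in turn. Take any split C-complex $F$ for a link with $m\ge2$ components, and let $\Sigma=\bigcup\Sigma_i$. For cycles $P,Q$ in $S^3\but\Sigma$ and a nonempty word $\omega=i_1\dots i_k$ in the letters $1,\dots,m$ define
\[P_i=d_{\Sigma_i}P,\qquad P_{\omega i}=d_{\Sigma_i}(P_\omega^+),\qquad \beta_\omega(P,Q)=\lk(P_\omega,Q).\]
Put $|\omega|=k$, $\zeta_i=1-x_i^2$ and $\zeta_\omega=\zeta_{i_1}\cdots\zeta_{i_k}$. For a word $\omega=i\omega'$ of length at least $2$ and a symplectic basis $A_1,\dots,A_{2g_i}$ of $H_1(\Sigma_i)$ let
\[\tau_\omega=\sum_{j=1}^{g_i}\Big(\beta_{\omega'}(A_{2j-1}^+,A_{2j}^-)-\beta_{\omega'}(A_{2j}^+,A_{2j-1}^-)\Big),\qquad
\mathcal T=\sum_{\omega\text{ mixed}}\frac{\tau_\omega}{|\omega|}\,\zeta_\omega,\]
where a word is \emph{mixed} if it contains two distinct letters. Finally, let $C_1,C_2,\dots$ be loops missing $\Sigma$ that form a basis of $H_1(\bigcup D_i)$. Let $\mathbf A_D$ be the generalized Seifert matrix \eqref{gsm} of the C-complex $(D_1,\dots,D_m)$ in this basis, and let $\mathcal R$ be the matrix with entries $\sum_\omega\beta_\omega(C_p,C_q)\zeta_\omega$.

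\begin{mainthm}\label{B}
(a) For every link with $m\ge2$ components and every split C-complex $F$ for it,
\[\bar\Omega_L=\sgn(F)\prod_{i=1}^m u_i^{\chi(\bigcup_{j\ne i}D_j)-1}\cdot e^{-\mathcal T}\cdot\det\big(-\mathbf A_D-u_1\cdots u_m\,\mathcal R\big).\]

(b) For every two-component link and every adapted system for it,
\[\bar\Omega_L=e^{-\mathcal T}\Big([\ell]_{xy}-uv\,[\ell-1]_{xy}\Big(\gamma_1+\sum_\omega\beta_\omega(C,C)\zeta_\omega\Big)\Big).\]
\end{mainthm}

These are identities in the field of fractions of $\Q[[\zeta_1,\dots,\zeta_m]]$, where $x_i=(1-\zeta_i)^{1/2}$. They give every coefficient of $\bar\varnabla_L$ (Remark \ref{conversion}). When $\ell=1$, part (b) says that $\log\bar\Omega_L=-\mathcal T$. So each Taylor coefficient of $\log\bar\Omega_L$ is a linear combination of generalized Cochran invariants, and the formula of \cite{M1} accounts for the words in which the letter $1$ occurs once.

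The proof combines known devices. The use of Schur complements in the Cooper--Cimasoni matrix is taken from \cite[\S\S8--9]{M1}; one-variable factorizations of this kind appear in \cite{Le2}, \cite{TY}. The expansion over words comes from the theory of boundary links of Farber \cite{Fa} and Garoufalidis--Levine \cite{GL}. The passage from $\ell=0,1$ to all $\ell$ is by Conway's twist relation, and the resulting factors $[\ell]$ and $[\ell-1]$ are familiar from Bailey's presentation of link modules \cite{Ba}.

\subsection{Realization and the Torres conditions}
Let $\Lambda=\Z[t^{\pm1}]$ and $h^*(t)=h(t^{-1})$. For a knot $K$ let $H_K$ be its Alexander module and $\Bl\colon H_K\times H_K\to\Q(t)/\Lambda$ its Blanchfield pairing, with the sign fixed by Theorem \ref{PY}. Put
\begin{align*}
\mathcal H_K&=\{h\in\Q(t)\mid h\bmod\Lambda\text{ is a finite sum of values of }\Bl\},\\
\mathcal F_K&=\{f\in\Q(t)\mid f^*=f\text{ and }f\bmod\Lambda=\Bl(a,a)\text{ for some }a\in H_K\}.
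\end{align*}

\begin{mainthm}\label{C}
Let $K$ be a knot and $\ell\in\Z$. A power series equals $\alpha_L$ for some link $L=(K_1,K)$ of linking number $\ell$ if and only if it has the form
\[e_\ell+p_\ell\,\frac{h-h^*}{[2]}-q_\ell\,vf,\qquad h\in\mathcal H_K,\quad f\in\mathcal F_K.\]
\end{mainthm}

For $\ell=0$ and varying $K$ the realization problem was solved by Jin \cite{Jin}. To illustrate Theorem \ref{C}, let $K$ be the figure eight knot and $\ell=2$. Then a sequence of integers occurs as $(\alpha_{1,2n-1})_{n\ge1}$ if and only if it is eventually constant and its limit is $0$ or $\pm1$ modulo $5$ (Example \ref{eight}).

This congruence bears on a classical question. The Alexander polynomial $\Delta(s,t)$ of a two-component link satisfies the \emph{Torres conditions} \cite{To}: we have $\Delta(s,t)=s^at^b\Delta(s^{-1},t^{-1})$ with $a\equiv b\equiv\ell-1\pmod 2$, and up to units
\[\Delta(s,1)=\frac{s^\ell-1}{s-1}\,\Delta_1(s),\qquad\Delta(1,t)=\frac{t^\ell-1}{t-1}\,\Delta_2(t),\]
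where $\Delta_1,\Delta_2$ are Alexander polynomials of knots. These conditions are sufficient for $\ell=\pm1$ \cite{Le1} and for $\ell=0$ \cite{Ba}. Hillman \cite{Hi} showed that they are insufficient for $\ell=6$, and Platt \cite{Pl} did so for all $|\ell|\ge3$. We are not aware of an earlier answer for $\ell=\pm2$.

\begin{mainthm}\label{D}
For every even $\ell\ne0$ the Laurent polynomial
\[\Delta(s,t)=\frac{(st)^\ell-1}{st-1}\,(3-t-t^{-1})+2(1-s)(1-t)\,\frac{(st)^{\ell-1}-1}{st-1}\]
satisfies the Torres conditions for linking number $\ell$, but is not the Alexander polynomial of any link. For $\ell=2$ this polynomial is $(1+st)(3-t-t^{-1})+2(1-s)(1-t)$.
\end{mainthm}

Together with the cited results, this shows that the Torres conditions are sufficient precisely when $|\ell|\le1$.

\S\S\ref{gci}--\ref{cpf} contain preliminaries. Theorems \ref{A} and \ref{B} are proved in \S\S\ref{fact1}--\ref{fact2}, Theorem \ref{C} in \S\ref{real} and Theorem \ref{D} in \S\ref{torres}.

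\section{Generalized Cochran invariants}\label{gci}

Let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m$ be a disjoint union of connected oriented surfaces in $S^3$, each with one boundary component. Join symplectic bases of the $H_1(\Sigma_i)$ into a basis $(A_p)$ of $H_1(\Sigma)$, and put
\[V=\big(\lk(A_p^+,A_q)\big),\qquad J=(A_p\cdot A_q),\qquad N=J^{-1}V.\]
With the usual orientation conventions $V-V^T=J$. The matrix $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so it commutes with the coordinate projection $\Pi_i$ onto $H_1(\Sigma_i)$. For a cycle $P$ in $S^3\but\Sigma$ let $\lambda_P$ be the row $\big(\lk(P,A_p)\big)_p$.

\begin{lemma}\label{words} Let $\omega=i_1\dots i_k$.

(a) $\beta_\omega(P,Q)=\lambda_P\,\Pi_{i_1}N\cdots\Pi_{i_{k-1}}N\,\Pi_{i_k}J^{-1}\lambda_Q^T$.

(b) If $k\ge2$, then $\tau_\omega=\tr(\Pi_{i_1}N\cdots\Pi_{i_k}N)$.
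\end{lemma}

\begin{proof}[Proof. (a)]
The coordinate row $c$ of $d_{\Sigma_i}P$ satisfies $cJ=\lambda_P\Pi_i$. Hence $c=\lambda_P\Pi_iJ^{-1}$, and the positive pushoff of this class has $\lambda=cV=\lambda_P\Pi_iN$. Now iterate, and use that a class with coordinate row $c$ has linking number $c\lambda_Q^T$ with $Q$.
\end{proof}

\begin{proof}[(b)]
The $p$th row of $V$ is $\lambda_{A_p^+}$ and its $q$th column is $\lambda_{A_q^-}^T$. So by (a) the matrix $G=\big(\beta_{i_2\dots i_k}(A_p^+,A_q^-)\big)$ equals $V\Pi_{i_2}N\cdots\Pi_{i_k}N$. The trace in question is thus $\tr(\Pi_{i_1}J^{-1}G)$. This is the sum of $G_{2j-1,2j}-G_{2j,2j-1}$ over the symplectic pairs of $\Sigma_{i_1}$.
\end{proof}

Now let $m=1$ and $t=y^2$, and put
\[\rho_\Sigma(P,Q)=\sum_{k\ge1}\beta_\Sigma^{k,0}(P,Q)(1-t)^k.\]
The next lemma is essentially contained in \cite{PY}, \cite{TY} and \cite[\S6]{M1}. We prove it directly, because the signs will matter.

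\begin{lemma}\label{rho}
(a) $\rho_\Sigma(P,Q)=(1-t)\lambda_P(tV-V^T)^{-1}\lambda_Q^T$, and $\rho_\Sigma(Q,P)=\rho_\Sigma(P,Q)^*$.

(b) $\rho_\Sigma(P,Q)-\rho_\Sigma(P,Q)^*=[2]\sum_{n\ge1}(-1)^n\beta_\Sigma^{n-1,n}(Q,P)\,v^{2n-1}$.

(c) $\rho_\Sigma(P,P)=\sum_{n\ge1}\beta_\Sigma^{n,n}(P,P)(-v^2)^n$.
\end{lemma}

\begin{proof}[Proof. (a)]
Let $\zeta=1-t$. By Lemma \ref{words}(a), $\rho_\Sigma(P,Q)=\lambda_P\,\zeta(I-\zeta N)^{-1}J^{-1}\lambda_Q^T$, and we have $J(I-\zeta N)=tV-V^T$. The matrix $(1-t)(tV-V^T)^{-1}$ is unchanged by transposition followed by $*$.
\end{proof}

\begin{proof}[(b), (c)]
Since $J^{-1}N^T=-J^{-1}(V-J)J^{-1}=(I-N)J^{-1}$, the coordinate column of $Q^{(l)}$ is $(\lambda_QN^{l-1}J^{-1})^T=-(I-N)^{l-1}J^{-1}\lambda_Q^T$. Hence
\[\beta_\Sigma^{k,l}(P,Q)=-\lambda_PN^k(I-N)^{l-1}J^{-1}\lambda_Q^T\qquad(l\ge1).\]
From $\zeta^2=tv^2$ we get $(I-\zeta N)(\zeta I+v^2N)=\zeta\big(I+v^2N(I-N)\big)$. Therefore
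\[\zeta(I-\zeta N)^{-1}=(\zeta I+v^2N)\sum_{n\ge1}(-v^2)^{n-1}N^{n-1}(I-N)^{n-1},\]
and so
\[\rho_\Sigma(P,Q)=\sum_{n\ge1}\beta_\Sigma^{n,n}(P,Q)(-v^2)^n-\zeta\sum_{n\ge1}\beta_\Sigma^{n-1,n}(P,Q)(-v^2)^{n-1}.\]
Here $\beta_\Sigma^{n-1,n}(P,Q)=P^{(n)}\cdot Q^{(n)}$ is skew-symmetric, which gives (c). Since $(v^2)^*=v^2$ and $\zeta-\zeta^*=-v[2]$, we also get (b).
\end{proof}

\section{Conway potential function}\label{cpf}

A \emph{clasp} is an arc of transverse intersection of $F_i$ and $F_j$ with one endpoint on $K_i$ and the other on $K_j$. Its \emph{sign} is that of the intersection of $K_i$ with $F_j$ at the first endpoint. A \emph{C-complex} for $L$ is a collection $F=(F_1,\dots,F_m)$ of connected Seifert surfaces of the components such that any two meet only in clasps, no three meet, and the union is connected. Every link has a C-complex \cite{Ci}. The product of the signs of all the clasps is denoted $\sgn(F)$.

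For $\eps\in\{\pm1\}^m$ and a loop $X$ in $\bigcup F_i$, let $X^\eps$ be its pushoff to the side $\eps_i$ of each $F_i$. Given a basis $(X_p)$ of $H_1(\bigcup F_i)$, set
\begin{equation}\label{gsm}
\mathbf A_F=\sum_\eps\eps_1\cdots\eps_m\,x_1^{\eps_1}\cdots x_m^{\eps_m}\,\big(\lk(X_p^\eps,X_q)\big)_{p,q}.
\end{equation}

\begin{theorem}[Cooper \cite{Coo}, Cimasoni \cite{Ci}]\label{cimasoni}
$\displaystyle\Omega_L=\sgn(F)\prod_{i=1}^mu_i^{\chi(\bigcup_{j\ne i}F_j)-1}\det(-\mathbf A_F)$.
\end{theorem}

For a knot with Seifert matrix $V$ we have $\nabla_K(u)=u\,\Omega_K(x)=\det(xV-x^{-1}V^T)$; this is an even polynomial in $u$ with constant term $1$. We also need the following standard properties.

\begin{lemma}[see \cite{Con}, \cite{Ha}, \cite{Ci}]\label{props}
(a) $\Omega_L(1,x_2,\dots,x_m)=(X-X^{-1})\,\Omega_{L\but K_1}$, where $X=\prod_{j>1}x_j^{\lk(K_1,K_j)}$. In particular, for $m=2$ we have $\bar\Omega_L(1,y)=[\ell]$ and $\Omega_L(1,1)=\ell$.

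(b) If $L_\pm=(Q_\pm,K)$ differ by a change of a self-crossing of the first component, and smoothing this crossing gives $(Q',Q'',K)$, then $\Omega_{L_+}-\Omega_{L_-}=u\,\Omega_{(Q',Q'',K)}(x,x,y)$.

(c) The links $L_k$ of \S\ref{intro-adapted} satisfy $\Omega_{L_{k+1}}+\Omega_{L_{k-1}}=(xy+x^{-1}y^{-1})\,\Omega_{L_k}$.

(d) For $m=2$, the function $\Omega_L(x,y)=\Omega_L(x^{-1},y^{-1})$ equals $\Delta_L(x^2,y^2)$ up to a sign and a monomial, and it changes sign under passage to the mirror image.
\end{lemma}

\section{Factorization: arbitrary links}\label{fact1}

\begin{proof}[Proof of Theorem \ref{B}(a)]
We use the notation of \S\ref{gci} for $\Sigma=\bigcup\Sigma_i$. Put $U=u_1\cdots u_m$, $g=\sum g_i$ and $T=\sum\zeta_i\Pi_i$. Let $V_i,J_i,N_i$ be the diagonal blocks of $V,J,N$ corresponding to $\Sigma_i$.

Each $\Sigma_i$ meets the rest of the C-complex in one arc. So the $A_p$ and the $C_q$ together form a basis of $H_1(\bigcup F_i)$, and
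\begin{equation}\label{euler}
\chi\Big(\bigcup_{j\ne i}F_j\Big)=\chi\Big(\bigcup_{j\ne i}D_j\Big)-(2g-2g_i).
\end{equation}
If two basis cycles are disjoint, the corresponding entry of $\mathbf A_F$ is $U$ times their linking number. The pushoff of a cycle in $\Sigma_i$ depends only on $\eps_i$, so the diagonal block of $\Sigma_i$ is
\[\frac U{u_i}(x_iV_i-x_i^{-1}V_i^T)=U(V_i-\zeta_i^{-1}J_i),\]
where we used $\zeta_i=-x_iu_i$. Thus, if $Y$ is the matrix with rows $\lambda_{C_q}$, then
\[\mathbf A_F=\begin{pmatrix}UM&UY^T\\ UY&\mathbf A_D\end{pmatrix},\qquad M=V-T^{-1}J=-T^{-1}J(I-TN).\]
By Lemma \ref{words}(a),
\[-YM^{-1}Y^T=\sum_{k\ge1}Y(TN)^{k-1}TJ^{-1}Y^T=\mathcal R.\]
Passing to the Schur complement, we get $\det(-\mathbf A_F)=\det(-UM)\det(-\mathbf A_D-U\mathcal R)$, where
\[\det(-UM)=\prod_iu_i^{2g-2g_i}\cdot\prod_ix_i^{-2g_i}\cdot\det(I-TN).\]
When this is substituted in Theorem \ref{cimasoni}, the first product cancels against the last term of \eqref{euler}.

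Since $V_i$ is a Seifert matrix of $K_i$ and $x_iV_i-x_i^{-1}V_i^T=x_i^{-1}J_i(I-\zeta_iN_i)$, we have $\nabla_{K_i}(u_i)=x_i^{-2g_i}\det(I-\zeta_iN_i)$. So it remains to show that
\[\det(I-TN)=e^{-\mathcal T}\prod_i\det(I-\zeta_iN_i).\]
We have
\[\log\det(I-TN)=-\sum_{k\ge1}\frac{\tr(TN)^k}k=-\sum_{\omega=i_1\dots i_k}\frac{\tr(\Pi_{i_1}N\cdots\Pi_{i_k}N)}k\,\zeta_\omega.\]
The words $i\dots i$ contribute $\log\det(I-\zeta_iN_i)$, and by Lemma \ref{words}(b) the mixed words contribute $-\mathcal T$.
\end{proof}

\begin{remark}\label{conversion}
In \cite[\S2]{M1} the polynomial $\varnabla_L$ is defined for every $m$. One recovers $\Omega_L$ from it by multiplying each monomial in the $u_i$ by a Laurent polynomial which equals $1$ at $(1,\dots,1)$ and depends only on the linking numbers and the parities of the exponents. As the $\nabla_{K_i}$ are even, the same rule takes $\bar\varnabla_L$ to $\bar\Omega_L$. It is unitriangular with respect to degree. Hence, for fixed linking numbers, each coefficient of $\bar\varnabla_L$ is a fixed finite linear combination of the Taylor coefficients of $\bar\Omega_L$.
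\end{remark}

\section{Factorization: two components}\label{fact2}

The next lemma is a relative version of the theorem of \cite{AADG} that a link of linking number $1$ has a C-complex with one clasp.

\begin{lemma}\label{adapted}
Every two-component link has an adapted system.
\end{lemma}

\begin{proof}
Let $B$ be a regular neighborhood of an arc joining the components, parameterized as in \S\ref{intro-adapted}. We work with $L_1$, whose components we again call $K_1,K_2$. Since $K_i\cap B$ is unknotted in $B$, the knot $K_i$ has a connected Seifert surface $F_i'$ which meets $B$ in the prescribed flat half-disk.

The arc $K_2\but B$ has algebraic intersection number $1$ with $F_1'$. If they meet more than once, then two consecutive intersection points have opposite signs, and we remove them by tubing $F'_1$ along this arc. So we may assume that $F_1'\cap K_2$ is one point, and likewise $F_2'\cap K_1$. After a small perturbation, $F_1'\cap F_2'$ consists of a positive clasp $I_+$ and some circles, all outside $B$.

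Suppose that there is a circle. The surface $F_1'\but(I_+\cup B)$ is connected, so there is an arc in the interior of $F_1'\but B$ which joins $I_+$ to a circle and is otherwise disjoint from $F_2'$. By going around the inner endpoint of $I_+$, we can make this arc leave $I_+$ on either side. Choose the side so that both ends of the arc are on the same side of $F_2'$. Tubing $F_2'$ along the arc then preserves its orientation and merges the circle with $I_+$. By repeating this we remove all the circles.

Now replace the flat half-disks with the clasped ones, which gives a C-complex $(F_1,F_2)$ for $L_0$. Take for $D_i$ a regular neighborhood in $F_i$ of the union of $F_i\cap B$, $I_+$ and an arc of $\partial F_i$ joining them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Replacing the clasped half-disks of the adapted system with the flat ones gives a split C-complex for $L_1$ with the same $\Sigma_1,\Sigma_2$, and hence with the same $\mathcal T$. It has one positive clasp, and the union of its disks is contractible. So part (a) gives $\bar\Omega_{L_1}=e^{-\mathcal T}$.

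For $L_0$ we have $\sgn(F)=-1$, and $C$ is a basis of $H_1(D_1\cup D_2)$. As $\lk(C^{-\eps},C)=\lk(C^\eps,C)$, the only entry of $\mathbf A_D$ is
\[(xy+x^{-1}y^{-1})\gamma_1-w\lk(C^{+-},C).\]
By Theorem \ref{cimasoni} this is the potential function of the link $(\partial D_1,\partial D_2)$, which has linking number $0$. So it vanishes at $(1,1)$, whence $\lk(C^{+-},C)=\gamma_1$ and $\mathbf A_D=(uv\gamma_1)$. Now part (a) gives
\[\bar\Omega_{L_0}=e^{-\mathcal T}uv\Big(\gamma_1+\sum_\omega\beta_\omega(C,C)\zeta_\omega\Big).\]
Finally, the knot types of the components of $L_k$ do not depend on $k$, so the $\bar\Omega_{L_k}$ satisfy the recursion of Lemma \ref{props}(c). Its solution is $\bar\Omega_{L_k}=[k]_{xy}\bar\Omega_{L_1}-[k-1]_{xy}\bar\Omega_{L_0}$.
\end{proof}

By Lemma \ref{props}(a) there is a unique rational function $E_L(y)$ such that
\[\bar\Omega_L\equiv[\ell]_{xy}+u\,E_L(y)\pmod{(x-1)^2}.\]

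\begin{proposition}\label{first}
For any adapted system we have $E_L=[\ell](h-h^*)-v[\ell-1]f$, where
\[h=\sum_{j=1}^{g_1}\rho_{\Sigma_2}(A_{2j-1},A_{2j}),\qquad f=\gamma_1+\rho_{\Sigma_2}(C,C).\]
\end{proposition}

\begin{proof}
We reduce Theorem \ref{B}(b) modulo $\zeta_1^2$; then $\zeta_1\equiv-u$. The mixed words with a single letter $1$ are the $k+1$ cyclic shifts of $12^k$, for $k\ge1$. By Lemma \ref{words}(b) these shifts have the same $\tau_\omega$. Hence $\mathcal T\equiv-u\sum_{k\ge1}\tau_{12^k}(1-t)^k$.

Next, $\beta_{2^k}=\beta_{\Sigma_2}^{k,0}$ depends only on homology classes in $S^3\but\Sigma_2$, where $A_p^\pm$ is homologous to $A_p$. So by Lemma \ref{rho}(a) the last sum is $h-h^*$, and $e^{-\mathcal T}\equiv1+u(h-h^*)$. Also, $\gamma_1+\sum_\omega\beta_\omega(C,C)\zeta_\omega\equiv f$ modulo $\zeta_1$. The assertion follows.
\end{proof}

\begin{lemma}\label{extract}
$\alpha_L=e_\ell+\kappa E_L$, where $\kappa=1$ for even $\ell$ and $\kappa=2/[2]$ for odd $\ell$.
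\end{lemma}

\begin{proof}
Divide \eqref{decomp} by $\nabla_{K_1}(u)\nabla_{K_2}(v)$ to get $\bar\Omega_L=\bar R_0+\frac w2\bar R_1$, where the $\bar R_i$ have the same parities as the $R_i$. At $x=1$ we have $\partial_xu=2$, $w=[2]$ and $\partial_xw=-v$. Also
\[\partial_x\bar\Omega_L\big|_{x=1}=y\tfrac d{dy}[\ell]+2E_L,\qquad y\tfrac{dv}{dy}=[2],\qquad y\tfrac d{dy}[2]=v.\]

If $\ell$ is odd, then $\bar R_0$ is even in $u$ and $\bar R_1=u\alpha_L+O(u^3)$. So $[2]\alpha_L=[2]\frac d{dv}[\ell]+2E_L$.

If $\ell$ is even, then $\bar R_0=u\alpha_L+O(u^3)$ and $\bar R_1$ is even in $u$. Moreover $\bar R_1(0,v)=2r$, because $\bar\Omega_L(1,y)=[\ell]=[2]r$. So $2\alpha_L-vr=vr+[2]^2\frac{dr}{dv}+2E_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{rho}(b,c), the functions of Proposition \ref{first} satisfy
\[h-h^*=[2]\sum_{n\ge1}(-1)^n\sigma_nv^{2n-1},\qquad -vf=\sum_{n\ge1}(-1)^n\gamma_nv^{2n-1}.\]
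Now apply Lemma \ref{extract}, noting that $p_\ell=\kappa[2][\ell]$ and $q_\ell=\kappa[\ell-1]$.
\end{proof}

\begin{remark}\label{normalization}
When $\ell=1$, every C-complex $(F_1,F_2)$ for $L$ with one clasp comes from an adapted system: take for $B$ a neighborhood of an arc joining the components in the complement of $F_1\cup F_2$. On cycles in $F_1$ that miss the clasp we have $\beta^{k,l}_{\Sigma_2}=\beta^{k,l}_{F_2}$. So Theorem \ref{A} covers the setting of the main theorem of \cite{M1}.

In the version of \cite{M1} available to us that theorem reads $\alpha_{1,2n-1}=(-1)^{n+g_1}\sigma_n$. The factor $(-1)^{g_1}$ should be replaced by $2$. Indeed, adding a small trivial handle to $F_1$ changes $g_1$ but not $\sigma_n$, and the $2$ comes from the denominator in \eqref{decomp}. As a check, let $V_1=V_2=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let the linking matrix between the two bases be the identity. Then Theorem \ref{cimasoni} gives $\bar\Omega_L=1+uvw+u^2v^2$, so that $\alpha_{11}=2$, while $\sigma_1=-1$.
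\end{remark}

\section{Realization}\label{real}

Let $\tilde X$ be the infinite cyclic cover of $X=S^3\but K$, so that $H_K=H_1(\tilde X)$. The Blanchfield pairing is the reduction modulo $\Lambda$ of the equivariant linking number in $\tilde X$, also called the Cochran pairing \cite[\S7]{Co}, \cite[\S4]{M1}. We need its computation modulo $\Lambda$.

\begin{theorem}[Przytycki--Yasuhara {\cite[Theorem 4.1]{PY}}; see also {\cite[\S5]{M1}}]\label{PY}
Let $\Sigma$ be a Seifert surface of $K$ with Seifert matrix $V$. Let $\tilde P,\tilde Q$ be lifts of cycles $P,Q$ in $S^3\but\Sigma$ to the same component of the preimage of $S^3\but\Sigma$. Then $\Bl([\tilde P],[\tilde Q])$ is represented by $(1-t)\lambda_P(tV-V^T)^{-1}\lambda_Q^T$, that is, by $\rho_\Sigma(P,Q)$.
\end{theorem}

\begin{lemma}\label{bouquet}
Given $a_0,\dots,a_n\in H_K$, there are a Seifert surface $F$ of $K$ and loops $P_0,\dots,P_n$ in $S^3\but F$ such that $\rho_F(P_i,P_j)$ represents $\Bl(a_i,a_j)$ for all $i,j$.
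\end{lemma}

\begin{proof}
Represent the $a_i$ by loops in $\tilde X$ with a common base point. In general position they project to loops $P_i$ forming an embedded bouquet $G\subset X$. Take a map $X\to S^1$ which classifies the cover and is standard near $K$. It is null-homotopic on $G$, so we may assume that it is constant on $G$. Close up the preimage of a regular value other than this constant, and let $F$ be the component containing $K$. Then $F$ misses $G$. The chosen lift of $G$ is connected, so Theorem \ref{PY} applies.
\end{proof}

Let $W_\ell$ be the group $v\,\Z[v^2]$ for even $\ell$, and $v[2]\,\Z[v^2]$ for odd $\ell$.

\begin{lemma}\label{finger}
For every link $L=(K_1,K)$ of linking number $\ell$ and every $\phi\in W_\ell$ there is a link $L'=(K_1',K)$ of linking number $\ell$ with $E_{L'}=E_L+\phi$.
\end{lemma}

\begin{proof}
Consider a crossing change as in Lemma \ref{props}(b), with $\lk(Q',K)=a$. Applying Lemma \ref{props}(a) twice and using $\nabla_{Q_\pm}(u)\equiv1\pmod{u^2}$, we get
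\[E_{L_+}-E_{L_-}=\frac{\Omega_{(Q',Q'',K)}(1,1,y)}{\nabla_K(v)}=v\,[a]\,[\ell-a].\]
Such a change can be made on any link, for any $a$ and in either direction. Namely, send a thin finger of the first component $a$ times around $K$ and push its tip through the same component near the base of the finger; a half-twist of the finger reverses the sign of the change.

Now $[a+1][\ell-a-1]-[a][\ell-a]=[\ell-2a-1]$. So we can add $\pm v[k]$ to $E_L$ for each $k\not\equiv\ell\pmod2$. These elements generate $W_\ell$, because $[2j+1]$ and $[2j+2]/[2]$ are monic polynomials of degree $j$ in $v^2$ for each $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{extract} we must show that the possible $E_L$ are exactly the functions $[\ell](h-h^*)-v[\ell-1]f$ with $h\in\mathcal H_K$ and $f\in\mathcal F_K$.

\emph{Necessity.} Choose an adapted system. The knot $\partial\Sigma_2$ is isotopic to $K$. So the functions $h$ and $f$ of Proposition \ref{first} lie in $\mathcal H_K$ and $\mathcal F_K$, by Theorem \ref{PY} and Lemma \ref{rho}(a).

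\emph{Sufficiency.} Let $f$ represent $\Bl(a_0,a_0)$, and let $h$ represent $\sum_{j=1}^{g}\Bl(a_{2j-1},a_{2j})$. Let $F_2$ and $P_0,\dots,P_{2g}$ be given by Lemma \ref{bouquet}. Write $F_2=D_2\cup\Sigma_2$, where $D_2$ is a small half-disk at the boundary. Then $H_1(S^3\but F_2)\to H_1(S^3\but\Sigma_2)$ is an isomorphism, under which $\rho_{F_2}=\rho_{\Sigma_2}$.

Take two disjoint small disks which miss $\Sigma_2$ and meet $D_2$ in one clasp each, of opposite signs. Join them by a band in $S^3\but F_2$ into an oriented disk $D_1$. By routing the band suitably, we make the loop $C$ homologous to $P_0$ in $S^3\but\Sigma_2$. Next attach to $D_1$, along an arc, a disk with $2g$ bands $\Sigma_1\subset S^3\but F_2$ whose symplectic basis $A_1,\dots,A_{2g}$ is homologous to $P_1,\dots,P_{2g}$ in $S^3\but F_2$. We obtain a split C-complex for some link $L_0$. Together with a neighborhood $B$ of its negative clasp, it is an adapted system for the link $L=L_\ell$, whose second component is isotopic to $K$.

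By Proposition \ref{first}, $E_L=[\ell](h_1-h_1^*)-v[\ell-1]f_1$, where $h-h_1\in\Lambda$, $f-f_1\in\Lambda$ and $f_1^*=f_1$. Hence $(h-h_1)-(h-h_1)^*\in v[2]\,\Z[v^2]$ and $f-f_1\in\Z[v^2]$. For either parity of $\ell$ it follows that $E_L$ differs from the desired function by an element of $W_\ell$. Lemma \ref{finger} removes this difference.
\end{proof}

\begin{example}\label{eight}
Let $K$ be the figure eight knot and $\ell=2$. Then $H_K=\Lambda/(1-v^2)$, and $\Bl(a,b)=\pm ab^*/(1-v^2)$ for a fixed sign. Modulo $1-v^2=3-t-t^{-1}$, every $a\in\Lambda$ reduces to $a_0+a_1t$ with $a_i\in\Z$, and then $aa^*$ reduces to $a_0^2+3a_0a_1+a_1^2$. Modulo $5$ this is $(a_0-a_1)^2$, which takes exactly the values $0,\pm1$. By Theorem \ref{C} the possible $\alpha_L$ are
\[v+v\,\frac{(v^2+4)\phi_1(v^2)-\phi_2(v^2)}{1-v^2},\]
where $\phi_1,\phi_2$ are integer polynomials subject only to $\phi_2(1)$ being of the form $\pm(a_0^2+3a_0a_1+a_1^2)$ with that fixed sign. These are precisely the series $v\phi(v^2)/(1-v^2)$ with $\phi$ an integer polynomial and $\phi(1)\equiv0,\pm1\pmod5$. The coefficients of such a series at odd powers of $v$ are eventually equal to $\phi(1)$.
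\end{example}

\section{Torres conditions}\label{torres}

The idea of looking for obstructions at the roots of $[\ell]$ is due to Hillman \cite{Hi} and Platt \cite{Pl}. We use the root $t=-1$, where the Cochran pairing is governed by the linking form of the double branched cover (see \cite{PY}). To prove Theorem \ref{D} we need the congruence of Example \ref{eight} for every knot with the same Conway polynomial as the figure eight knot.

\begin{lemma}\label{five}
Let $V$ be a Seifert matrix of a knot with Conway polynomial $1-v^2$, and let $G=V+V^T$. Then $\det G=\pm5$, and for every integer row $\lambda$ the number $2\lambda G^{-1}\lambda^T$ is congruent to $0$ or $\pm\frac15$ modulo $\Z$.
\end{lemma}

\begin{proof}
For $y=e^{i\theta}$ the matrix $-i(yV-y^{-1}V^T)=G\sin\theta-iJ\cos\theta$ is Hermitian, with determinant $\pm(1+4\sin^2\theta)\ne0$. Hence $\det G=\pm5$, and $G$ has the same signature as $-iJ$, namely $0$.

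The matrix $G$ is even. Milgram's formula \cite[Appendix 4]{MH} says that
\[\sum_{\lambda\in\Z^{2g}/\Z^{2g}G}e^{\pi i\,\lambda G^{-1}\lambda^T}=\sqrt{|\det G|}\;e^{2\pi i\operatorname{sign}(G)/8},\]
where $2g$ is the size of $G$. In our case the right hand side is $\sqrt5$. Let $\lambda_0$ generate the group $\Z^{2g}/\Z^{2g}G\cong\Z/5$, and let $c=\lambda_0G^{-1}\lambda_0^T$. Since $5\lambda_0\in\Z^{2g}G$, the number $5c$ is an integer and $25c$ is even. So $c=2k/5$ for some $k\in\Z$, and the left hand side is $\sum_{j=0}^4e^{2\pi ikj^2/5}$. This Gauss sum is $5$, $\sqrt5$ or $-\sqrt5$ according as $k$ is $0$, $\pm1$ or $\pm2$ modulo $5$. Thus $k\equiv\pm1$.

If $\lambda$ is in the class of $j\lambda_0$, then $2\lambda G^{-1}\lambda^T\equiv4kj^2/5$ modulo $\Z$, and $4kj^2\equiv0,\pm1\pmod5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We have $\Delta(x^2,y^2)=(xy)^{\ell-1}\Omega(x,y)$, where
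\[\Omega=(1-v^2)[\ell]_{xy}+2uv\,[\ell-1]_{xy}\]
is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$. So the Torres conditions hold, with $a=b=\ell-1$, $\Delta_1=1$ and $\Delta_2=3-t-t^{-1}$.

Suppose that $\Delta$ is the Alexander polynomial of a link $L=(K_1,K_2)$. By Lemma \ref{props}(d) we have $\Omega_L=\pm\Omega$, and after passing to the mirror image if necessary, $\Omega_L=\Omega$. By Lemma \ref{props}(a), applied to each component, $\lk(L)=\ell$, $\nabla_{K_1}=1$ and $\nabla_{K_2}=1-v^2$; here we use that $\ell\ne0$. Hence $E_L=2v[\ell-1]/(1-v^2)$, and Proposition \ref{first} gives
\[\frac{2v[\ell-1]}{1-v^2}=[\ell](h-h^*)-v[\ell-1]f.\]

Let $V$ be the Seifert matrix of $\Sigma_2$, which is a Seifert matrix of $K_2$, and let $G=V+V^T$. As $\det G\ne0$, Lemma \ref{rho}(a) shows that $h$, $h^*$ and $f$ have no pole at $t=-1$, and that $f(-1)=\gamma_1-2\lambda_CG^{-1}\lambda_C^T$. Substitute $y=i$. Since $\ell$ is even, $[\ell]$ vanishes and $v[\ell-1]$ does not, while $1-v^2=5$. We obtain
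\[\tfrac25=2\lambda_CG^{-1}\lambda_C^T-\gamma_1,\]
which contradicts Lemma \ref{five}.
\end{proof}

\end{document}
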